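\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=23cm,textwidth=16cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\B}{\{0,1\}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\synch}{\mathrm{synch}}
\newcommand{\Cerny}{\v{C}ern\'y}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\smallskip\noindent\ignorespaces}

\title{Words of small rank and \Cerny's conjecture for Boolean networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Boolean network $f:\B^n\to\B^n$ defines an automaton with $2^n$ states, in which the letter $i$ updates the $i$th component. \Cerny's conjecture predicts that if this automaton is synchronizing, then it has a synchronizing word of length at most $(2^n-1)^2$. Aracena, Richard and Salinas proved this for and-or-nets whose signed interaction digraph is strongly connected and has no positive cycles. They asked for a proof for all networks without positive cycles, and for all and-or-nets. We solve both problems for networks without negative loops: the first for every $n$, together with the bound $n(2\sqrt2)^n$, and the second for $n\geq 420$. We also prove the conjecture for every network, whatever its local functions and signs, whose interaction digraph has a feedback vertex set of size at most $n/2$. These results come from a new method for arbitrary automata. It shows that a synchronizing automaton with $N$ states and a word of length $d$ and rank $r\geq 2$ has a synchronizing word of length at most $\frac45r^2N+\frac12r^3d$. In particular, \Cerny's conjecture holds as soon as some letter has rank at most $\sqrt N$; this was known up to rank $(6N-6)^{1/3}$.
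\end{abstract}

\section{Introduction}

A \emph{Boolean network} (BN) with $n$ components is a map
\[
f:\B^n\to\B^n,\qquad x\mapsto (f_1(x),\dots,f_n(x)).
\]
Such maps have served as models of gene regulation since the work of Kauffman \cite{K69} and Thomas \cite{T73}. In that setting one often knows little more than the \emph{signed interaction digraph} $G$ of $f$, which records the variables on which each $f_i$ depends, and whether the dependence is increasing or decreasing. A basic task is to determine what $G$ implies about the dynamics.

\medskip
We consider the asynchronous dynamics, which is described by the \emph{asynchronous automaton} of $f$. Its states are the elements of $\B^n$, its letters are the elements of $[n]=\{1,\dots,n\}$, and the letter $i$ replaces $x_i$ by $f_i(x)$. A word is \emph{synchronizing} if it sends all the states to a single one. If there is such a word then $f$ is \emph{synchronizing}, and $\synch(f)$ is the length of a shortest one. We use the same terms for any automaton.

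\medskip
\Cerny's conjecture \cite{C64} asserts that $\synch(\A)\leq (N-1)^2$ for every synchronizing automaton $\A$ with $N$ states. The best published general bound is cubic \cite{Sh19}; see \cite{Sz26,V25} for recent surveys. Aracena, Gadouleau, Richard and Salinas \cite{AGRS20} proposed to study the conjecture for BNs. Aracena, Richard and Salinas \cite{ARS23} then proved that a synchronizing BN $f$ satisfies $\synch(f)\leq 10(\sqrt5+1)^n$ under three simultaneous hypotheses: $G$ is strongly connected, $G$ has no positive cycles, and $f$ is an \emph{and-or-net}, meaning that each $f_i$ is a conjunction or a disjunction of literals. They posed two problems: prove the conjecture for all BNs without positive cycles, and prove it for all and-or-nets.

\medskip
Our approach starts from the \emph{rank} of a word, which is the size of its image. In a BN, short words of fairly small rank are easy to find. If $\tau(G)$ denotes the minimum size of a feedback vertex set, then some word of length $n-\tau(G)$ has rank $2^{\tau(G)}$. The best available tool for exploiting such a word is due to Berlinkov and Szyku\l a \cite{BS16}: if a synchronizing automaton with $N$ states has a word of length $d$ and rank $r\geq 4$, then
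\[
\synch(\A)\leq \tfrac16(r^3-r)(N+d).
\]
This gives \Cerny's bound for $r$ up to about $N^{1/3}$, whereas both problems lead to ranks of about $N^{1/2}$. Our main result saves a factor of order $r$ in the coefficient of $N$.

\begin{theorem}\label{thm:main}
Let $\A$ be a synchronizing automaton with $N$ states, and let $r\geq 2$ be an integer. If $\A$ has a word of length $d$ and rank at most $r$, then
\[
\synch(\A)\leq \tfrac45r^2N+\tfrac12r^3d.
\]
\end{theorem}

A slightly more precise version of this bound gives the following.

\begin{corollary}\label{cor:sqrt}
\Cerny's conjecture holds for every $N$-state automaton with a word of rank $r\leq\sqrt N$ and length at most $\log_2(N/r)$. In particular, it holds if some letter has rank at most $\sqrt N$.
\end{corollary}

For a letter, the conjecture was proved by Pin up to rank $1+\log_2N$, and in \cite{BS16} up to rank $(6N-6)^{1/3}$; see \cite[class A7]{V25}. For BNs, Corollary~\ref{cor:sqrt} yields a result that needs no assumption on signs, connectivity or local functions. It applies, for instance, to all bipartite interaction digraphs.

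\begin{theorem}\label{thm:feedback}
Let $G$ be a signed digraph on $[n]$ with $\tau(G)\leq n/2$. Every synchronizing BN $f$ on $G$ satisfies $\synch(f)\leq (2^n-1)^2$.
\end{theorem}

We now come to the first problem of \cite{ARS23}. The absence of positive cycles lets us skip the most expensive part of the proof of Theorem~\ref{thm:main}, and the term $r^2N$ becomes $rN\ln r$.

\begin{theorem}\label{thm:negative}
Let $G$ be a signed digraph on $[n]$ without positive cycles, and let $f$ be a synchronizing BN on $G$.
\begin{enumerate}
\item If $G$ has no loops, then $\synch(f)\leq n(2\sqrt2)^n$.
\item If $G$ has no loops, or at most $n/3-\log_2n$ loops, then $\synch(f)\leq (2^n-1)^2$.
\end{enumerate}
\end{theorem}

So for loopless digraphs, two of the three hypotheses of \cite{ARS23} can be dropped, and the base of the exponential decreases from $\sqrt5+1$ to $2\sqrt2$.

\medskip
In the second problem the digraph is arbitrary, and $\tau(G)$ may be close to $n$. We construct words of small rank in another way, and obtain the following.

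\begin{theorem}\label{thm:andor}
Let $G$ be a signed digraph on $[n]$ without negative loops. Every synchronizing and-or-net $f$ on $G$ satisfies
\[
\synch(f)\leq \tfrac45\cdot 4^n+5n\cdot 3.91^n,
\]
which is less than $(2^n-1)^2$ for $n\geq 420$.
\end{theorem}

A BN has no negative loops exactly when updating a component twice in a row has the same effect as updating it once. We do not know how to remove the restrictions on negative loops from Theorems~\ref{thm:negative} and \ref{thm:andor}. Thus the two problems remain open in full generality, and the theorem of \cite{ARS23}, which allows any number of negative loops, is not contained in ours.

\medskip
Section~\ref{sec:prelim} contains definitions and standard facts. Theorems~\ref{thm:main} and \ref{thm:feedback} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:negative} in Section~\ref{sec:negative}, and Theorem~\ref{thm:andor} in Section~\ref{sec:andor}. Open questions are discussed in Section~\ref{sec:conclu}. Numerical estimates, including those that give Corollary~\ref{cor:sqrt}, are in Appendix~\ref{app:num}.

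\section{Preliminaries}\label{sec:prelim}

\subsection{Digraphs and signed digraphs}

In a \emph{signed digraph} each arc is positive or negative, and there may be one arc of each sign from a vertex to another. Cycles are directed and have no repeated vertices. The sign of a cycle is the product of the signs of its arcs, and a \emph{loop} is a cycle of length one. A \emph{feedback vertex set} is a set of vertices meeting every cycle.

\medskip
A digraph is \emph{$2$-colorable} if its vertex set is the union of two sets that induce acyclic subgraphs. The smaller part of such a partition is a feedback vertex set containing at most half of the vertices. A \emph{ring} is a digraph obtained from an undirected cycle of odd length at least $3$ by replacing each edge with two opposite arcs. We use two coloring theorems. The first is quoted in the signed form given in \cite{ARS23}.

\begin{theorem}[Millani, Steiner and Wiederrecht \cite{MSW19}]\label{thm:MSW}
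A signed digraph with neither loops nor positive cycles is $2$-colorable.
\end{theorem}

\begin{theorem}[Mohar \cite{M10}; see also \cite{AA21}]\label{thm:mohar}
Let $D$ be a loopless digraph in which all in-degrees and out-degrees equal $2$. If $D$ is not $2$-colorable but all its proper subgraphs are, then $D$ is a ring.
\end{theorem}

\subsection{Automata and monoids}

An \emph{automaton} consists of a finite set $Q$ of states and a finite alphabet, each letter acting as a map from $Q$ to $Q$. Words act from left to right, and we write $xw$ and $Xw$ for the images of a state $x$ and a set $X$ under a word $w$. The length of $w$ is $|w|$, its rank is $|Qw|$, and the empty word is $\epsilon$. A set $X\subseteq Q$ is \emph{closed} if $Xa\subseteq X$ for every letter $a$. The automaton is \emph{strongly connected} if $Q$ is its only non-empty closed set.

\medskip
The image of a synchronizing word lies in every non-empty closed set. Hence a synchronizing automaton has a smallest non-empty closed set $A$, called its \emph{attractor}, and its restriction to $A$ is strongly connected and synchronizing. For the same reason, every state can be sent into any non-empty closed set $X$, and a shortest word doing so has length at most $|Q|-|X|$.

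\medskip
Let $R\subseteq Q$ be non-empty. A \emph{monoid on $R$} is a set $M$ of words that contains $\epsilon$, is closed under concatenation, and satisfies $Rw\subseteq R$ for all $w\in M$. An \emph{attractor of $M$} is a minimal non-empty set $C\subseteq R$ such that $Cw\subseteq C$ for all $w\in M$. Distinct attractors are disjoint. Using words of $M$, one can send any state of $R$ into some attractor, and any state of an attractor to any other state of that attractor.

\medskip
A word $p\in M$ is \emph{minimal} if $|Rp|\leq |Rw|$ for all $w\in M$. It is a \emph{retraction} of $M$ if, in addition, it fixes every state of $Rp$. We then call $Rp$ a \emph{core} of $M$. The following facts are standard.

\begin{lemma}\label{lem:core}
Let $M$ be a monoid on $R$.
\begin{enumerate}
\item If $p$ is minimal, then some power of $p$ is a retraction with core $Rp$.
\item Every state in an attractor of $M$ is fixed by some retraction.
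\item If $p$ is a retraction and $S=Rp$, then the words $wp$ with $w\in M$ act on $S$ as a permutation group. Its orbits are the sets $S\cap C$, one for each attractor $C$ of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be minimal and $w\in M$. We have $Rpwp\subseteq Rp$, with equality by minimality, so $wp$ permutes $Rp$. Taking $w=\epsilon$ gives the first point. If $x$ is in an attractor, then $xpw=x$ for some $w\in M$. Since $pw$ is minimal, the second point follows from the first.

For the third point, the permutations of $S$ induced by the words $wp$ are closed under composition, so they form a group. Let $x\in S$, and let $w\in M$ send $x$ into an attractor $C$. A positive power of $wp$ fixes $x$, so $x\in C$. Hence the sets $S\cap C$ cover $S$. Each of them contains $Cp$, so it is non-empty, and it is invariant under the group. Finally, if $x,y\in S\cap C$, then $xw=y$ for some $w\in M$, and so $xwp=y$.
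\end{proof}

\subsection{Boolean networks}

Let $f:\B^V\to\B^V$ be a BN with component set $V$. Its signed interaction digraph $G$ has vertex set $V$. It has a positive (negative) arc from $j$ to $i$ if, in some state, changing $x_j$ from $0$ to $1$ increases (decreases) $f_i$. We say that $f$ is a BN \emph{on} $G$.

\medskip
A \emph{subnetwork} of $f$ is obtained by choosing $W\subseteq V$, assigning fixed values to the variables outside $W$, and keeping the functions $f_i$ with $i\in W$. Its signed interaction digraph is a subgraph of $G$. On the states of $f$ that take the assigned values, words over $W$ act as they do in the subnetwork.

\begin{theorem}[Aracena \cite{A08}]\label{thm:aracena}
A BN on a signed digraph without positive cycles has at most one fixed point.
\end{theorem}

The next lemma is well known, and is also used in \cite{ARS23}.

\begin{lemma}\label{lem:sweep}
Let $I$ be a feedback vertex set of $G$, and let $e$ be a word listing $V\setminus I$ in a topological order. Then $e$ has rank $2^{|I|}$, and every state $x$ in its image satisfies $f_j(x)=x_j$ for all $j\notin I$.
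\end{lemma}

\begin{proof}
Each in-neighbor of a vertex $j\notin I$ belongs to $I$ or precedes $j$ in $e$. By induction along $e$, the image of a state therefore depends only on its restriction to $I$, and $e$ leaves this restriction unchanged. Moreover, neither the update of $j$ nor any later update changes an in-neighbor of $j$. This gives the second assertion.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:feedback}}\label{sec:main}

Throughout this section, $\A$ is a synchronizing automaton with state set $Q$ and $N=|Q|$. We fix an integer $r\geq 2$ and a word $e$ of length $d$ such that $R=Qe$ has at most $r$ states.

\medskip
Here is the idea. Let $\Phi(x,y)$ be the length of a shortest word $w$ with $xw=yw$. We bound $\Phi(x,y)$ without constructing a short word. Instead we set aside a finite set $U$ of integers, and call a word free if it can decrease $\Phi$ on $R$ only by passing through values in $U$. Free words may be very long and may be used many times, yet together they account for at most $|U|$ units of $\Phi(x,y)$. We first show that a set $U$ of size $O(rN+r^2d)$ is enough for the free words to have a unique attractor. They then induce a transitive group on a core, and an averaging argument merges two states with few words that are not free.

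\subsection{Free words}

Let $U$ be a finite set of positive integers, and put
\[
\Phi_U(x,y)=\big|\{1,\dots,\Phi(x,y)\}\setminus U\big|.
\]
For every word $w$ we have $\Phi(x,y)\leq |w|+\Phi(xw,yw)$. Consequently,
\[\tag{$*$}
\Phi(x,y)\leq |U|+\Phi_U(x,y)\qquad\text{and}\qquad \Phi_U(x,y)\leq |w|+\Phi_U(xw,yw).
\]
A word $w$ is \emph{free} for $U$ if $Rw\subseteq R$ and $\Phi_U(xw,yw)\geq\Phi_U(x,y)$ for all $x,y\in R$. The free words form a monoid on $R$, denoted $M(U)$. The inequality in the definition says that $U$ contains every integer $j$ with $\Phi(xw,yw)<j\leq\Phi(x,y)$. Hence $U\subseteq U'$ implies $M(U)\subseteq M(U')$.

\medskip
By a \emph{pair} we mean a set of two distinct states. A pair $\{x,y\}$ has \emph{margin $\ell$} in $U$ if $U$ contains every positive integer $j$ with $\Phi(x,y)-\ell<j\leq \Phi(x,y)$. In that case no word of length at most $\ell$ decreases $\Phi_U(x,y)$. Clearly, some set of at most $\ell\binom r2$ integers gives margin $\ell$ to all the pairs in $R$. For pairs contained in a core, margins can be increased at a lower cost.

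\begin{lemma}\label{lem:margin}
Suppose that $M(U)$ has $c\geq 2$ attractors. There is a set $U'\supseteq U$ with
\[
|U'|\leq |U|+\big(\tfrac34r-1\big)c
\]
such that, for all $\ell\geq 0$, every pair that has margin $\ell$ in $U$ and is contained in a core of $M(U)$ has margin $\ell+1$ in $U'$.
\end{lemma}

\begin{proof}
Suppose that $\{x,y\}$ has margin $\ell$ but not margin $\ell+1$. Then $\Phi(x,y)-\ell$ is the largest positive integer outside $U$ that is at most $\Phi(x,y)$. In other words, it is the $\Phi_U(x,y)$-th positive integer outside $U$. So the integer that must be added depends only on $\Phi_U(x,y)$. It is therefore enough to show that $\Phi_U$ takes at most $(\frac34r-1)c$ values on the pairs contained in cores.

Fix a retraction $p$, its core $S$, and the group $\Gamma$ on $S$ given by Lemma~\ref{lem:core}. Let $\{x,y\}$ be a pair in the core of any retraction $p'$. A positive power of $pp'$ fixes $x$ and $y$. Thus $\{xp,yp\}$ is a pair in $S$, and a free word sends it back to $\{x,y\}$. Free words do not decrease $\Phi_U$, so $\Phi_U(x,y)=\Phi_U(xp,yp)$. For the same reason, $\Phi_U$ is constant on each orbit of $\Gamma$ on the pairs in $S$. It remains to count these orbits.

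The group $\Gamma$ has $c$ orbits $S_1,\dots,S_c$ on $S$. Since one state of a pair can be moved to a prescribed point of its orbit, the pairs inside $S_i$ form at most $|S_i|-1$ orbits, and the pairs between $S_i$ and $S_j$ form at most $\min(|S_i|,|S_j|)$ orbits. The total is at most
\[
\sum_i(|S_i|-1)+\sum_{i<j}\frac{|S_i|+|S_j|}2=\frac{c+1}2|S|-c\leq \frac34cr-c,
\]
where the last inequality uses $c\geq 2$.
\end{proof}

\subsection{Reducing the number of attractors}

The following lemma is the heart of the proof. We grow a ball around each attractor, one layer per round. By Lemma~\ref{lem:margin}, a round with $c$ attractors adds $O(cr)$ integers to $U$. On the other hand, each of the $c$ balls contains a state that no earlier ball contains, so we can charge $O(r)$ integers to each state of $Q$. The growth rule is modeled on Edmonds' algorithm for optimum branchings \cite{E67}.

\begin{lemma}\label{lem:connect}
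If $\A$ is strongly connected, then there is a set $U$ such that $M(U)$ has a unique attractor and
\[
|U|\leq d\binom r2+\big(\tfrac34r-1\big)N.
\]
\end{lemma}

\begin{proof}
We define sets $U_0\subseteq U_1\subseteq\cdots$ and, for each $x\in R$, radii $\rho_0(x)\leq\rho_1(x)\leq\cdots$. We write $M_t=M(U_t)$, and $c_t$ for the number of attractors of $M_t$. Let $U_0$ be a set of size at most $d\binom r2$ giving margin $d$ to every pair in $R$, and let $\rho_0(x)=0$. If $c_t=1$ we stop. Otherwise, we obtain $U_{t+1}$ from $U_t$ by Lemma~\ref{lem:margin}, and we set
\[
\rho_{t+1}(x)=
\begin{cases}
\rho_t(x)+1&\text{if $x$ is in an attractor of $M_t$,}\\
\rho_t(x)&\text{otherwise.}
\end{cases}
\]

\step{1}{For all $t$ and $x\in R$, there is $v\in M_t$ such that $xv=x$ and every pair in $Rv$ has margin $d+\rho_t(x)$ in $U_t$.}
For $t=0$ take $v=\epsilon$. Let $v$ be suitable at time $t$. If the radius of $x$ does not change, then $v$ is still suitable at time $t+1$. Otherwise, by Lemma~\ref{lem:core}, some retraction $p$ of $M_t$ fixes $x$. The word $pv$ fixes $x$ and is minimal in $M_t$, so $Rpv$ is a core of $M_t$. Since $Rpv\subseteq Rv$, its pairs have margin $d+\rho_t(x)$ in $U_t$, and hence margin $d+\rho_t(x)+1$ in $U_{t+1}$. So $pv$ is suitable at time $t+1$. This proves (1).

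\medskip
For an attractor $C$ of $M_t$, define the \emph{ball}
\[
B_t(C)=\{xu\mid x\in C,\ u\text{ is a word with }|u|\leq\rho_t(x)\}\subseteq Q.
\]

\step{2}{$B_t(C)e\subseteq C$.}
Let $x\in C$ and $|u|\leq\rho_t(x)$, and take $v$ as in (1). The word $ue$ has length at most $d+\rho_t(x)$, so it does not decrease $\Phi_{U_t}$ on $Rv$. Since $v\in M_t$ and $Qe=R$, we get $vue\in M_t$. Thus $xue=xvue\in C$. This proves (2).

\step{3}{Let $s\leq t$, and let $D$ and $C$ be attractors of $M_s$ and $M_t$, respectively. If $B_s(D)$ meets $B_t(C)$, then $D\subseteq C$.}
By (2), $D\cap C$ is non-empty. It is invariant under $M_s$, because $M_s\subseteq M_t$. By the minimality of $D$, it equals $D$. This proves (3).

\step{4}{If $c_t\geq 2$, then each ball $B_t(C)$ contains a state that lies in no ball $B_s(D)$ with $s<t$.}
Suppose not, and let $q\in B_t(C)$. Then $q\in B_s(D)$ for some $s<t$ and some attractor $D$ of $M_s$, and $D\subseteq C$ by (3). So $q=xu$ with $x\in D\subseteq C$ and
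\[
|u|\leq\rho_s(x)<\rho_{s+1}(x)\leq\rho_t(x).
\]
Hence $qa\in B_t(C)$ for every letter $a$. This shows that $B_t(C)$ is closed, so $B_t(C)=Q$ by strong connectivity. By (2) we get $R\subseteq C$, which contradicts $c_t\geq 2$. This proves (4).

\medskip
By (3), the balls of distinct attractors of $M_t$ are disjoint. Therefore the states given by (4) are all distinct, and the sum of the $c_t$ over the times with $c_t\geq 2$ is at most $N$. So the process stops, and at most $(\frac34r-1)N$ integers have been added to $U_0$.
\end{proof}

\subsection{Merging two states}

We now use the transitive group provided by a unique attractor. Step (1) below is the classical extension argument of Rystsov \cite{R95} and Kari \cite{K03}; see also \cite{St11}, and \cite{BS16} for its use on the image of a word. Gusev, Jungers and Pr\r{u}\v{s}a \cite{GJP18} proved a related bound on compression in circular automata. What is particular to our setting is that the words inducing the group are free, so their lengths do not matter. Strong connectivity is not needed here.

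\begin{lemma}\label{lem:merge}
Suppose that $M(U)$ has a unique attractor. Every set $X\subseteq R$ of size $k\geq 2$ contains a pair $\{x,y\}$ with
\[
\Phi(x,y)\leq |U|+\lfloor r/k\rfloor(N+d).
\]
\end{lemma}

\begin{proof}
By $(*)$, it is enough to find a pair in $X$ with $\Phi_U(x,y)\leq\lfloor r/k\rfloor(N+d)$. Let $p$ be a retraction of $M(U)$ and $S=Rp$. The group $\Gamma$ of Lemma~\ref{lem:core} is transitive on $S$. We represent each of its elements by a free word. If $p$ merges two states of $X$, then $\Phi_U$ vanishes on this pair and we are done. So we assume that $|Xp|=k$, and in particular $k\leq|S|$.

\step{1}{If $T$ is a non-empty proper subset of $S$, there are a word $u$ with $|u|<N$ and an element $g\in\Gamma$ such that $uepg$ sends more than $|T|$ states of $S$ into $T$.}
Let $\nu(u,g)$ be the number of $x\in S$ with $xuepg\in T$. Since $xuep\in S$ and $\Gamma$ is transitive, the average of $\nu(u,g)$ over $g\in\Gamma$ equals $|T|$ for every $u$. So if the assertion fails, then $\nu(u,\mathrm{id})=|T|$ for all $u$ with $|u|<N$.

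Let $(\delta_q)_{q\in Q}$ be the standard basis of $\mathbb R^Q$, on which each letter $a$ acts linearly by $\delta_q\mapsto\delta_{qa}$. Put $\xi(u)=\sum_{x\in S}\delta_{xu}$, and let $E_i$ be the span of the vectors $\xi(u)$ with $|u|\leq i$. If $E_i=E_{i+1}$, then $E_i$ is invariant under all letters and contains every $\xi(u)$. Since $\dim E_0=1$, it follows that $E_{N-1}$ contains every $\xi(u)$. Define a linear form $\psi$ by
\[
\psi(\delta_q)=
\begin{cases}
1-|T|/|S|&\text{if $qep\in T$,}\\
-|T|/|S|&\text{otherwise.}
\end{cases}
\]
Then $\psi(\xi(u))=\nu(u,\mathrm{id})-|T|$. So $\psi$ vanishes on $E_{N-1}$, and $\nu(u,\mathrm{id})=|T|$ for every word $u$. But if $u$ is synchronizing, then $\nu(u,\mathrm{id})$ is $0$ or $|S|$, a contradiction. This proves (1).

\medskip
Let $j=\lfloor |S|/k\rfloor$, so that $|S|/k<j+1\leq|S|$. Start from a single state of $S$, and take preimages in $S$ at most $j$ times using (1). This gives a set $T\subseteq S$ with $|T|\geq j+1$ and a word $w$ with $|Tw|=1$, where $w$ is a concatenation of at most $j$ words of the form $uepg$ with $|u|<N$. By $(*)$, each factor $ue$ decreases $\Phi_U$ by at most $N+d$. Each factor $pg$ is free and is applied to states of $R$. Hence $\Phi_U$ is at most $j(N+d)$ on all the pairs in $T$.

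The average of $|Xpg\cap T|$ over $g\in\Gamma$ is $k|T|/|S|>1$. So for some $g$, the free word $pg$ sends a pair $\{x,y\}\subseteq X$ into $T$. Then $\Phi_U(x,y)\leq j(N+d)\leq\lfloor r/k\rfloor(N+d)$.
\end{proof}

\subsection{Global synchronization}

Let
\[
\sigma(r)=\sum_{k=2}^r\Big\lfloor\frac rk\Big\rfloor,\qquad
\kappa(r)=(r-1)\big(\tfrac34r-1\big)+\sigma(r),\qquad
\mu(r)=r+(r-1)\binom r2+\sigma(r).
\]
The following estimates are checked in Appendix~\ref{app:num}.

\begin{lemma}\label{lem:num}
For $r\geq 2$ we have $\sigma(r)\leq r\ln r$, $\kappa(r)\leq\frac45r^2$ and $\mu(r)\leq\frac12r^3$.
\end{lemma}

Repeating Lemma~\ref{lem:merge} gives a synchronizing word.

\begin{lemma}\label{lem:global}
If $M(U)$ has a unique attractor, then $\synch(\A)\leq (r-1)(|U|+d)+\sigma(r)(N+d)$.
\end{lemma}

\begin{proof}
Starting from $Q$, repeat the following until a single state is left: apply $e$, and if the resulting subset of $R$ has $k\geq 2$ states, apply a shortest word merging the pair given by Lemma~\ref{lem:merge}. There are at most $r-1$ rounds, and the successive values of $k$ are distinct elements of $\{2,\dots,r\}$. Adding up the lengths gives the bound.
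\end{proof}

We can now prove the precise form of Theorem~\ref{thm:main}.

\begin{proposition}\label{pro:precise}
If $A$ is the attractor of $\A$, then
\[
\synch(\A)\leq r(N-|A|)+\kappa(r)|A|+\mu(r)d.
\]
\end{proposition}

\begin{proof}
Apply $e$, and then send the remaining states into $A$ one after the other. This takes at most $d+r(N-|A|)$ letters. The restriction of $\A$ to $A$ is strongly connected and synchronizing, and $e$ has rank at most $r$ in it. By Lemmas~\ref{lem:connect} and \ref{lem:global}, this restriction has a synchronizing word of length at most
\[
(r-1)\Big(d\binom r2+\big(\tfrac34r-1\big)|A|+d\Big)+\sigma(r)(|A|+d)=\kappa(r)|A|+(\mu(r)-1)d.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Combine Proposition~\ref{pro:precise} with Lemma~\ref{lem:num} and the inequality $r\leq\frac45r^2$.
\end{proof}

Corollary~\ref{cor:sqrt} follows from Proposition~\ref{pro:precise} by a computation given in Appendix~\ref{app:num}.

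\begin{proof}[\bf Proof of Theorem~\ref{thm:feedback}]
Here $N=2^n$. Lemma~\ref{lem:sweep} gives a word of rank $r=2^{\tau(G)}\leq\sqrt N$ and length $n-\tau(G)=\log_2(N/r)$. So Corollary~\ref{cor:sqrt} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:negative}}\label{sec:negative}

Without positive cycles, a margin of $n$ already gives a unique attractor, so Lemma~\ref{lem:connect} is not needed. This leads to the following bound, which holds for any number of loops.

\begin{proposition}\label{pro:negative}
Let $G$ be a signed digraph on $[n]$ without positive cycles, with $\tau=\tau(G)\geq 1$. Every synchronizing BN $f$ on $G$ satisfies
\[
\synch(f)\leq \tfrac12n8^\tau+\tfrac7{10}\tau2^{n+\tau}.
\]
\end{proposition}

\begin{proof}
Let $I$ be a feedback vertex set of size $\tau$, and let $e$ be the word of Lemma~\ref{lem:sweep}. We use the notation of Section~\ref{sec:main}, with $N=2^n$, $r=2^\tau$ and $d=n-\tau$. Let $U$ be a set of at most $(d+1)\binom r2$ integers giving margin $d+1$ to every pair in $R$. Then the word $ie$ is free for every letter $i$.

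We claim that $M(U)$ has a unique attractor. If not, choose $x$ and $y$ in distinct attractors so that they differ in as few components of $I$ as possible. Let $\Delta$ be the set of all the components in which they differ, and consider the subnetwork on $\Delta$ obtained by giving the other variables their common values in $x$ and $y$. By Theorem~\ref{thm:aracena}, the restrictions of $x$ and $y$ to $\Delta$ are not both fixed points of this subnetwork. So, exchanging $x$ and $y$ if necessary, there is $i\in\Delta$ with $f_i(x)\neq x_i$. Since $x\in R$, Lemma~\ref{lem:sweep} gives $i\in I$. The state $xie$ is in the same attractor as $x$, and on $I$ it is obtained from $x$ by flipping component $i$. Thus it differs from $y$ in fewer components of $I$ than $x$ does, a contradiction.

By Lemmas~\ref{lem:global} and \ref{lem:num}, and since $d+1\leq n$,
\[
\synch(f)\leq (d+1)\mu(r)+\sigma(r)N\leq \tfrac12nr^3+rN\ln r.
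\]
The result follows because $\ln 2<\frac7{10}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:negative}]
Let $\tau=\tau(G)$. If $\tau=0$, then $\synch(f)\leq n$ by Lemma~\ref{lem:sweep} and both points hold. So assume that $\tau\geq 1$. Let $\ell$ be the number of loops. Applying Theorem~\ref{thm:MSW} to the subgraph induced by the vertices without loops, we get $\tau\leq \ell+(n-\ell)/2=(n+\ell)/2$.

If $\ell=0$, then $\tau\leq n/2$. Proposition~\ref{pro:negative} gives $\synch(f)\leq(\frac12+\frac7{20})n2^{3n/2}\leq n(2\sqrt2)^n$, and Theorem~\ref{thm:feedback} gives $\synch(f)\leq(2^n-1)^2$.

If $1\leq\ell\leq n/3-\log_2n$, then $n\geq 10$ and $\tau\leq \frac23n-\frac12\log_2n$. Proposition~\ref{pro:negative} gives
\[
\synch(f)\leq\Big(\frac1{2\sqrt n}+\frac{\sqrt n}{2}\,2^{-n/3}\Big)4^n\leq\frac{4^n}3\leq(2^n-1)^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:andor}}\label{sec:andor}

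Call a BN \emph{conjunctive} if each of its local functions is the constant $0$ or a conjunction, possibly empty, of literals on distinct variables. Subnetworks of a conjunctive BN are conjunctive. An and-or-net becomes conjunctive if we exchange the values $0$ and $1$ in each component whose function is a disjunction. This is the switch operation of \cite{ARS23}. It only renames the states of the automaton, and it preserves the signs of cycles. So it is enough to treat conjunctive BNs.

\medskip
Positive loops are easy to eliminate, and we do so at the end. Until then, $f$ is a synchronizing conjunctive BN on a loopless signed digraph $G$ with $n$ vertices.

\medskip
We would like a short word of rank at most $2^{n/2}$. The obstacle is a triangle of mutual inhibitions, which has three fixed points, while $3>2^{3/2}$. Each such structure costs a factor
\[
\gamma=3/2^{3/2}=\sqrt{9/8}
\]
in the rank. However, it contains a positive cycle of length two, and this makes the attractor smaller. In Proposition~\ref{pro:precise}, the gain outweighs the loss. Let $t$ be the minimum of $n/3$ and the largest number of vertex-disjoint positive cycles of length two in $G$.

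\begin{lemma}\label{lem:attractor}
The attractor $A$ of the asynchronous automaton of $f$ has at most $(3/4)^t2^n$ states.
\end{lemma}

\begin{proof}
Let $i$ and $j$ form a positive cycle of length two. If both arcs are negative, then the set of states with $x_ix_j=0$ is closed. If both are positive, then the set of states with $x_i=x_j=0$ is closed. In both cases $(x_i,x_j)$ takes at most three values on $A$. We apply this to each cycle in a largest disjoint family.
\end{proof}

We build the word by branching on vertices of large out-degree, as is usual for Moon--Moser type bounds on maximal independent sets \cite{MM65}. The next two lemmas are the base cases. We often use the following fact: if there is an arc from $i$ to $j$, then one of the two values of $x_i$ forces the function of $j$ to be $0$. This value is $0$ for a positive arc and $1$ for a negative arc.

\begin{lemma}\label{lem:matching}
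Every subnetwork of $f$ with $k$ components has a word of length at most $k$ and rank at most $3^{k/2}$.
\end{lemma}

\begin{proof}
Take an inclusion-maximal family of vertex-disjoint arcs $(i_1,j_1),\dots,(i_q,j_q)$ in the interaction digraph of the subnetwork. Update $j_1,\dots,j_q$, and then update the uncovered vertices. Afterwards each $(x_{i_s},x_{j_s})$ takes at most three values. The in-neighbors of an uncovered vertex are all covered, so its value is determined by those of the covered vertices. Hence the rank is at most $3^q$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $h$ be a subnetwork of $f$ with $k$ components whose signed interaction digraph $H$ has maximum out-degree at most $2$. Then $h$ has a word of length at most $2k$ and rank at most $\gamma^t2^{k/2}$.
\end{lemma}

\begin{proof}
If a subgraph of $H$ is a ring, then it contains every arc of $H$ that starts at one of its vertices. So the rings of $H$ are pairwise disjoint, and no arc leaves a ring. Let $W$ be the set of vertices that are in no ring.

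\step{1}{There is a word $u$ over $W$, of length at most $|W|$, after which the restriction $x_W$ takes at most $2^{|W|/2}$ values.}
Suppose that $H[W]$ is not $2$-colorable, and let $D$ be a minimal subgraph of it that is not $2$-colorable. Every vertex of $D$ has in-degree and out-degree at least $2$, since otherwise a coloring of the other vertices would extend to it. As the out-degrees are at most $2$, all in-degrees and out-degrees in $D$ equal $2$. By Theorem~\ref{thm:mohar}, $D$ is a ring, which is impossible. So $H[W]$ has a feedback vertex set of size at most $|W|/2$. The components in $W$ depend only on $W$, and (1) follows from Lemma~\ref{lem:sweep}.

\step{2}{Let $C$ be a ring with $2q+1$ vertices. There is a word over $C$, of length at most $2q+2$, with the following property. For each fixed $x_W$, the number of values that $x_C$ takes after this word is at most $3\cdot 2^{q-1}$, and it is at most $2^q$ if $C$ has no positive cycle of length two.}
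Let $i_0,i_1,\dots,i_{2q}$ be the vertices of $C$ in cyclic order, and let
\[
v=i_1,i_2,i_4,\dots,i_{2q}.
\]
After $v$, the values of $i_2,i_4,\dots,i_{2q}$ are determined by $x_W$ and the values of the $q+1$ vertices $i_0,i_1,i_3,\dots,i_{2q-1}$. Let $a$ be the value of $x_{i_0}$ that forces $h_{i_1}$ to be $0$. Among the states with $x_{i_0}=a$, at most $2^{q-1}$ values of $x_C$ remain after $v$. Among the others, at most $2^q$ remain. This gives the first bound.

Now suppose that $C$ has no positive cycle of length two. Then some vertex of $C$ has out-going arcs of both signs. Indeed, otherwise we could label each vertex with the sign of its out-going arcs, and since $C$ has odd length, two adjacent vertices would get the same label. Choose $i_0$ with out-going arcs of both signs, and define $v'$ like $v$ but for the opposite cyclic order. Then $v'$ leaves at most $2^{q-1}$ values of $x_C$ among the states with $x_{i_0}\neq a$. Neither $v$ nor $v'$ contains $i_0$, so $vv'$ leaves at most $2^q$ values in total. This proves (2).

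\medskip
Apply $u$, and then the word given by (2) for each ring. The total length is at most $2k$. The components in a ring depend only on that ring and on $W$, so the bounds in (1) and (2) multiply. We have $3\cdot2^{q-1}=\gamma2^{(2q+1)/2}$, and at most $t$ rings contain a positive cycle of length two. Hence the rank is at most $\gamma^t2^{k/2}$.
\end{proof}

Branching until Lemma~\ref{lem:sparse} applies would give the desired rank, but the word could be too long. We therefore stop early on small subnetworks, and use Lemma~\ref{lem:matching} there.

\begin{lemma}\label{lem:branch}
Let $\beta=2^{7/15}$ and $m=n/10+t/4$. Then $f$ has a word of rank at most $\gamma^t2^{n/2}$ and length at most $8n\beta^{n-m}$.
\end{lemma}

\begin{proof}
Let $K=\gamma^t2^{n/30}$. We prove by induction on $k$ that every subnetwork $h$ with $k>m-4$ components has a word of rank at most $K\beta^k$ and length at most $2k\beta^{k-m+4}$. The lemma is the case $k=n$, since $K\beta^n=\gamma^t2^{n/2}$ and $\beta^4<4$.

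Suppose first that $k\leq m$. We have $3^{1/2}\leq 2^{4/5}$, and $2^{1/12}\leq\gamma$ because $(9/8)^6>2$. So the word of Lemma~\ref{lem:matching} has rank at most
\[
2^{4k/5}=2^{k/3}\beta^k\leq 2^{n/30+t/12}\beta^k\leq K\beta^k.
\]
Suppose next that all out-degrees in the interaction digraph of $h$ are at most $2$. Then the word of Lemma~\ref{lem:sparse} has rank at most $\gamma^t2^{k/30}\beta^k\leq K\beta^k$. In both cases the length is at most $2k$, which is enough.

In the remaining case, $k>m$ and some vertex $i$ has at least three out-neighbors. Choose three of them. For $a\in\B$, let $Z_a$ be the set of those whose function is forced to $0$ by $x_i=a$, so that $|Z_0|+|Z_1|=3$. Let $z_a$ be a word listing $Z_a$. Consider the subnetwork of $h$ obtained by giving $x_i$ the value $a$ and the variables of $Z_a$ the value $0$. It has $k_a=k-1-|Z_a|>m-4$ components, so the induction hypothesis gives a word $w_a$ for it. The word $z_aw_a$ sends the states with $x_i=a$ onto at most $K\beta^{k_a}$ states. None of these words contains $i$, so
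\[
w=z_0w_0z_1w_1
\]
has rank at most $K(\beta^{k_0}+\beta^{k_1})$.

The set $\{k_0,k_1\}$ is $\{k-1,k-4\}$ or $\{k-2,k-3\}$. Since $\beta>1.381$, we have $\beta^{-1}+\beta^{-4}<1$ and $\beta^{-2}+\beta^{-3}<1$. Hence $\beta^{k_0}+\beta^{k_1}\leq\beta^k$. This gives the bound on the rank, and also
\[
|w|\leq 3+2(k-1)\beta^{k-m+4}\leq 2k\beta^{k-m+4},
\]
where the last inequality uses $k>m$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:andor}]
Let $b(n)=\frac45\cdot4^n+5n\cdot3.91^n$. We prove by induction on $n$ that $\synch(f)\leq b(n)$ for every synchronizing conjunctive BN $f$ with $n$ components and no negative loops. If $n=1$ then $\synch(f)=1$. Let $n\geq 2$.

Suppose that some vertex $i$ has a positive loop. Then the set $X$ of states with $x_i=0$ is closed. The other $2^{n-1}$ states can be sent into $X$ one after the other, with at most $2^{n-1}$ letters each. On $X$ the letter $i$ acts trivially, and the other letters act as in the subnetwork defined by $x_i=0$. This subnetwork is synchronizing and conjunctive, and has no negative loops. Hence $\synch(f)\leq 4^{n-1}+b(n-1)\leq b(n)$.

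Suppose now that there are no loops. Take the word of Lemma~\ref{lem:branch}, let $d$ be its length, and let $r=\lfloor\gamma^t2^{n/2}\rfloor\geq 2$. By Proposition~\ref{pro:precise} and Lemma~\ref{lem:num},
\[
\synch(f)\leq r2^n+\tfrac45r^2|A|+\tfrac12r^3d.
\]
Since $t\leq n/3$, we have $r\leq 3^{n/3}$, so $r2^n\leq 3^n$. By Lemma~\ref{lem:attractor},
\[
r^2|A|\leq (9/8)^t(3/4)^t4^n\leq 4^n.
\]
Finally, $r^3d\leq 8n\gamma^{3t}2^{3n/2}\beta^{9n/10-t/4}$. This expression increases with $t$, because $\gamma^3\geq 2^{1/4}>\beta^{1/4}$. Evaluating it at $t=n/3$ gives
\[
r^3d\leq 8n\big(3\cdot 2^{343/900}\big)^n\leq 8n\cdot 3.91^n.
\]
Adding the three terms gives $\synch(f)\leq b(n)$.

For $n\geq 420$ we have $5n(3.91/4)^n<0.15$, so $b(n)<0.95\cdot4^n<(2^n-1)^2$.
\end{proof}

\section{Concluding remarks}\label{sec:conclu}

The main case left open is that of many negative loops. A vertex with a negative loop belongs to every feedback vertex set, and its letter can act almost as a permutation, so our constructions no longer give words of small rank. This is the only obstacle in the first problem of \cite{ARS23}. In the second problem, the values $n<420$ also remain when $\tau(G)>n/2$. We made no attempt to optimize this threshold.

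\medskip
Two of the results hold more generally, with the same proofs. Theorem~\ref{thm:feedback} holds, with the bound $(q^n-1)^2$, for networks whose components take $q\geq 2$ values: the word of Lemma~\ref{lem:sweep} then has rank $r=q^{\tau(G)}$ and length $\log_q(N/r)$. Proposition~\ref{pro:negative} uses only the fact that every subnetwork has at most one fixed point.

\medskip
For general automata, the term $r^2N$ in Theorem~\ref{thm:main} comes entirely from Lemma~\ref{lem:connect}. Is it true that
\[
\synch(\A)=O(rN\log r+r^3d)
\]
whenever $d\geq 1$? This would prove \Cerny's conjecture for automata with a letter of rank at most $cN^{2/3}$, for some constant $c>0$.

\appendix

\section{Numerical estimates}\label{app:num}

We use the following values. The fifth row is $\kappa(r)r^2+\mu(r)\log_2r$, rounded up.
\[
\begin{array}{c|cccccccc}
r&2&3&4&5&6&7&8&9\\\hline
\sigma(r)&1&2&4&5&8&9&12&14\\
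\kappa(r)&1.5&4.5&10&16&25.5&34.5&47&60\\
\mu(r)&4&11&26&50&89&142&216&311\\
\text{bound}&&58&212&517&1149&2090&3656&5846\\
(r^2-1)^2&&64&225&576&1225&2304&3969&6400
\end{array}
\]

\begin{proof}[\bf Proof of Lemma~\ref{lem:num}]
By convexity, $1/k\leq\int_{k-1/2}^{k+1/2}dy/y$. Hence $\sigma(r)\leq r\ln\frac{2r+1}3\leq r\ln r$.

The inequality $\kappa(r)\leq\frac45r^2$ is equivalent to $\sigma(r)\leq \frac1{20}r^2+\frac74r-1$. For $r\leq 7$ this follows from the table. For $r\geq 8$, we use the inequality $\ln y\leq y/20+2$, valid for all $y>0$, to get
\[
\sigma(r)\leq r\big(\ln(r+\tfrac12)-\ln\tfrac32\big)\leq\tfrac1{20}r^2+1.62r\leq\tfrac1{20}r^2+\tfrac74r-1.
\]

The inequality $\mu(r)\leq\frac12r^3$ is equivalent to $\sigma(r)\leq r^2-\frac32r$. It follows from $\sigma(r)\leq r(r-1)/2$ and $r\geq 2$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:sqrt}]
We may assume that $N\geq 2$. Let $\A$ be synchronizing, with a word of rank $r\leq\sqrt N$ and length $d\leq\log_2(N/r)$. If $r=1$, then $\synch(\A)\leq\log_2N\leq(N-1)^2$. If $r=2$, then $N\geq 4$. A shortest word merging two states visits each pair at most once, so $\synch(\A)\leq d+\binom N2\leq(N-1)^2$.

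Let $r\geq 3$. We have $\synch(\A)\leq \kappa N+\mu\log_2(N/r)$ with the following coefficients. For $r\leq 9$ we take $\kappa=\kappa(r)$ and $\mu=\mu(r)$, using Proposition~\ref{pro:precise} and $\kappa(r)\geq r$. For $r\geq 10$ we take $\kappa=\frac45r^2$ and $\mu=\frac12r^3$, using Theorem~\ref{thm:main}. Both $N/(N-1)^2$ and $\log_2(N/r)/(N-1)^2$ decrease with $N$ for $N\geq r^2$. So it is enough to compare this bound with $(N-1)^2$ at $N=r^2$. For $r\leq 9$, this is done in the last two rows of the table. For $r\geq 10$, it follows from
\[
\frac45+\frac{\log_2r}{2r}<0.97<\Big(1-\frac1{r^2}\Big)^2.
\]

Finally, if a letter has rank $r\leq\sqrt N$ and $N\geq 2$, then $N/r\geq 2$, so the condition on the length holds with $d=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA21}
P.~Aboulker and G.~Aubian. Four proofs of the directed Brooks' theorem. arXiv:2109.01600, 2021.

\bibitem{A08}
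J.~Aracena. Maximum number of fixed points in regulatory Boolean networks. \emph{Bulletin of Mathematical Biology}, 70(5):1398--1409, 2008.

\bibitem{AGRS20}
J.~Aracena, M.~Gadouleau, A.~Richard, and L.~Salinas. Fixing monotone Boolean networks asynchronously. \emph{Information and Computation}, 274:104540, 2020.

\bibitem{ARS23}
J.~Aracena, A.~Richard, and L.~Salinas. Synchronizing Boolean networks asynchronously. \emph{Journal of Computer and System Sciences}, 136:249--279, 2023.

\bibitem{BS16}
M.~V. Berlinkov and M.~Szyku\l a. Algebraic synchronization criterion and computing reset words. \emph{Information Sciences}, 369:718--730, 2016.

\bibitem{C64}
J.~\Cerny. Pozn\'amka k homog\'ennym experimentom s kone\v{c}n\'ymi automatmi. \emph{Matematicko-fyzik\'alny \v{C}asopis}, 14:208--216, 1964.

\bibitem{E67}
J.~Edmonds. Optimum branchings. \emph{Journal of Research of the National Bureau of Standards}, 71B:233--240, 1967.

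\bibitem{GJP18}
V.~V. Gusev, R.~M. Jungers, and D.~Pr\r{u}\v{s}a. Dynamics of the independence number and automata synchronization. In \emph{Developments in Language Theory}, LNCS 11088. Springer, 2018.

\bibitem{K03}
J.~Kari. Synchronizing finite automata on Eulerian digraphs. \emph{Theoretical Computer Science}, 295:223--232, 2003.

\bibitem{K69}
S.~A. Kauffman. Metabolic stability and epigenesis in randomly constructed genetic nets. \emph{Journal of Theoretical Biology}, 22:437--467, 1969.

\bibitem{MSW19}
M.~G. Millani, R.~Steiner, and S.~Wiederrecht. Colouring non-even digraphs. \emph{Electronic Journal of Combinatorics}, 29(4), 2022.

\bibitem{M10}
B.~Mohar. Eigenvalues and colorings of digraphs. \emph{Linear Algebra and its Applications}, 432:2273--2277, 2010.

\bibitem{MM65}
J.~W. Moon and L.~Moser. On cliques in graphs. \emph{Israel Journal of Mathematics}, 3:23--28, 1965.

\bibitem{R95}
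I.~K. Rystsov. Quasioptimal bound for the length of reset words for regular automata. \emph{Acta Cybernetica}, 12:145--152, 1995.

\bibitem{Sh19}
Y.~Shitov. An improvement to a recent upper bound for synchronizing words of finite automata. \emph{Journal of Automata, Languages and Combinatorics}, 24:367--373, 2019.

\bibitem{St11}
B.~Steinberg. The averaging trick and the \Cerny\ conjecture. \emph{International Journal of Foundations of Computer Science}, 22:1697--1706, 2011.

\bibitem{Sz26}
M.~Szyku\l a. Synchronizing automata: open problems. \emph{Electronic Proceedings in Theoretical Computer Science}, 451:33--47, 2026. Revised version: arXiv:2608.24245.

\bibitem{T73}
R.~Thomas. Boolean formalization of genetic control circuits. \emph{Journal of Theoretical Biology}, 42:563--585, 1973.

\bibitem{V25}
M.~V. Volkov. List of results on the \Cerny\ conjecture and reset thresholds for synchronizing automata. arXiv:2508.15655.

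\end{thebibliography}

\end{document}
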